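# Points reachable injectively and in finite length, but not both: sharp forms of McNicholl's backtracking theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNicholl constructed a point that lies on a computable curve of computable length but on no computable arc. We show that a point can lie on such a curve *and* on a computable arc, and still lie on no computable arc of finite length. Both phenomena occur in exactly the hyperimmune Turing degrees, and only at points of effective Hausdorff dimension zero. Both disappear if a path may visit a point twice.

## 1. Introduction

We work in the plane. A *path* is a continuous map $[0,1]\to\mathbb R^2$. A *computable curve* is the range of a computable path, and a *computable arc* is the range of an injective one. The length of a set is its Hausdorff measure $\mathcal H^1$. The length of a path is its total variation. Write

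- $\mathbf A$ for the union of all computable arcs;
- $\mathbf R$ for the union of all computable curves of finite length;
- $\mathbf{RA}$ for the union of all computable arcs of finite length.

### Known results

Gu, Lutz and Mayordomo [2] characterized the points on computable paths of finite length. In [3] they constructed an arc of finite length that has computable parametrizations, all of which have unbounded retracing.

McNicholl [1] proved that $\mathbf A$ and $\mathbf R$ are incomparable. His main construction gives a $\Delta^0_2$ point outside $\mathbf A$ on a computable curve of computable length.

Zheng and Rettinger [4] showed that four notions of computability for arcs of finite length cover four different sets of points. The weakest notion is computability as a compact set. McNicholl and Rute showed that a point is in $\mathbf A$ exactly when it is truth-table equivalent to a real; see Kihara [5, Fact 2]. Their criterion does not involve length.

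These results do not decide whether $\mathbf{RA}=\mathbf A\cap\mathbf R$.

### New results

**Theorem 1.** There are a computable arc $\Gamma$ and a computable curve $K$ of computable finite length such that every hyperimmune degree contains points $p,q\in K$ with the following properties.

- **(a)** $p$ lies on no $\Pi^0_1$ arc, and hence on no computable arc.
- **(b)** $q\in\Gamma$, but $q$ lies on no arc of finite length that is computable, even merely as a compact set.

In particular, $\mathbf{RA}\subsetneq\mathbf A\cap\mathbf R$.

Every nonzero $\Delta^0_2$ degree is hyperimmune [7], so (a) contains McNicholl's theorem. Part (b) is a new separation. The next two theorems show that the degree hypothesis and the restriction to injective paths are both optimal.

**Theorem 2.** Let $K$ be a continuum of finite length that is computable as a compact set. If $z\in K$ has hyperimmune-free degree or positive effective Hausdorff dimension, then $z\in\mathbf{RA}$.

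**Corollary.** The degrees of the points of $\mathbf R\setminus\mathbf A$ are exactly the hyperimmune degrees. The same holds for $(\mathbf A\cap\mathbf R)\setminus\mathbf{RA}$. Both sets have Hausdorff dimension zero.

**Theorem 3.** Let $K$ be as in Theorem 2 and let $\varepsilon>0$. Some computable path of length less than $2\mathcal H^1(K)+\varepsilon$ covers $K$ and visits no point more than twice. The set of points it visits twice has length zero.

Thus the retracing found in [3] can always be avoided if the path may leave the curve.

Part (a) of Theorem 1 uses McNicholl's observation that an arc contains no triod. Lemma 4 adapts Kurtz's theorem on weakly 1-generic degrees [6]. The edge doubling and uncrossing used later are standard travelling-salesman devices.

## 2. Preliminaries

A compact set is *computable* if it can be effectively approximated in the Hausdorff metric by finite sets of rational points. Equivalently, it is $\Pi^0_1$ and the rational open discs meeting it form a c.e. set. Computable curves are computable compact sets. We write $D(x,\rho)$ for an open disc.

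The degree of a point is the Turing degree of its pair of coordinates. A degree is *hyperimmune* if it computes a function dominated by no computable function, and *hyperimmune-free* otherwise.

A point has effective Hausdorff dimension zero if, for each rational $s>0$, it is covered by each of a uniformly c.e. sequence of families of discs, the $k$-th satisfying $\sum\operatorname{diam}^s\le2^{-k}$. See [7].

We use the effective Baire theorem in the following form. In a computable product of rational open discs, a uniformly c.e. sequence of dense open conditions, each on finitely many coordinates, is met by a computable point.

We also use three classical facts.

**(F1)** A continuum of finite length is arcwise connected. Length is lower semicontinuous on continua in the Hausdorff metric (Gołąb's theorem) [8, Ch. 3]. Consequently, a continuum of finite length contains finitely many disjoint arcs carrying all but an arbitrarily small part of its length. To see this, join the points of a dense sequence into increasing finite trees, apply Gołąb's theorem, and trim the edges.

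**(F2)** The Borel measure
$$\mu(E)=\int\#(E\cap\{x=u\})\,du+\int\#(E\cap\{y=u\})\,du$$
satisfies $\mu\le2\mathcal H^1$. On an arc it equals the length in the $\ell^1$ norm [9, §2.10].

**(F3)** If a continuum $Z$ is not contained in the interior of a closed rectangle $Q$, then every component of $Z\cap Q$ meets $\partial Q$ [10, Ch. 5].

## 3. Proof of Theorem 1

### 3.1. Generic points in a prescribed degree

**Lemma 4.** Let $F\subseteq\mathbb R^2$ be nonempty, closed and perfect. Suppose the family $\mathcal N$ of rational open discs meeting $F$ is c.e. Then every hyperimmune degree contains a point of $F$ that avoids every $\Pi^0_1$ set $B$ for which $B\cap F$ is nowhere dense in $F$.

*Proof.* Write $N'\prec N$ if $\overline{N'}\subseteq N$ and $N'$ has at most half the radius of $N$. Since $F$ is perfect, from $N\in\mathcal N$ we can compute pairwise disjoint discs $N^0,N^1,\ldots\prec N$ in $\mathcal N$.

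Let $V_e$ be the $e$-th c.e. open set. For $i\in\{0,1\}$, let $N(e,i)$ be the first disc of $\mathcal N$ found with $N(e,i)\prec N^{2e+i}$ and closure in $V_e$. Call $e$ *dense* if $V_e\cap F$ is dense in $F$. For dense $e$ the search always succeeds.

Let $\mathcal N_t$ be the finite part of $\mathcal N$ enumerated by time $t$, with $\mathcal N_0\neq\emptyset$. Let $\tau(N,e)\le\infty$ be the first time $t$ at which $N(e,0)$ and $N(e,1)$ have both been computed and belong to $\mathcal N_t$.

Take a set $Y$ of the given degree. Take an increasing $h\le_TY$, with $h(t)\ge t$, that exceeds each computable function infinitely often.

Start with a disc in $\mathcal N_0$. At time $t$, with current disc $N$, select the least unused $e\le t$ with $\tau(N,e)\le h(t)$, if there is one. If also $\tau(N,e)\le t$, declare $e$ used and move to $N(e,Y(k))$, where $k$ is the number of earlier moves. Otherwise stay. The current disc always belongs to $\mathcal N_t$.

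There are infinitely many moves. Indeed, if we stayed at $N$ forever, the least unused $e$ with $\tau(N,e)<\infty$ would eventually cause a move. So the discs shrink to a $Y$-computable point $z\in F$.

Conversely, $z$ computes $Y$. Given one disc $N$ of the sequence, find the unique $N^{2e+i}$ containing $z$. This gives the next bit $i$ and the next disc $N(e,i)$.

Suppose a dense $e$ is never used. The function $g(t)=\max_{N\in\mathcal N_t}\tau(N,e)$ is computable. Choose $t\ge e$ with $h(t)\ge g(t)$, later than every use of an index below $e$. From time $t$ until the next move, the selected index is at most $e$. That move therefore uses $e$, a contradiction. Hence $z\in V_e$ for all dense $e$. ∎

### 3.2. The splitting operation

At stage $s$ of the construction we have the following finite objects, all with rational data:

- an injective polygonal path $\alpha_s$ with axis-parallel edges;
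- a connected finite union $K_s$ of axis-parallel segments;
- finitely many pairwise disjoint, nondegenerate, closed horizontal *active segments* in $\alpha_s[0,1]\cap K_s$.

To *split* an active segment $I$, divide it into equal parts of length $\lambda$ and choose $0<h<\lambda/8$. Take coordinates in which a given part is $[0,\lambda]\times\{0\}$. In $\alpha_s$, replace this part, on the same parameter interval, by the polygonal arc with vertices
$$(0,0),\ (\lambda-2h,0),\ (\lambda-2h,h),\ (\tfrac\lambda2,h),\ (\tfrac\lambda2,2h),\ (\lambda-h,2h),\ (\lambda-h,0),\ (\lambda,0).$$
The *floor* of the part is $[0,\lambda-2h]\times\{0\}$, and its *tip* is $[\frac\lambda2,\frac\lambda2+h]\times\{h\}$. Add the tip and the stem $\{\frac\lambda2\}\times[0,h]$ to $K_s$. Do this for every part. The floors and tips replace $I$ as active segments.

For small $h$, the old path misses the strip of height $2h$ directly above the interior of $I$. The new path is then injective, and the active segments remain disjoint.

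The path moves by at most $2\lambda$. The length added to $K_s$ is at most $2h|I|/\lambda$, and the floors have total length $|I|-2h|I|/\lambda$. So we can effectively make all these changes as small as we like, by choosing first $\lambda$ and then $h$.

Although splitting adds almost no length to $K_s$, it forces a substantial detour on any arc.

**Lemma 5.** Suppose an arc $B$ contains the floor and tip of a part. Put $c=(\lambda/2,0)$. There are finitely many disjoint rational discs $D(x_i,2\rho_i)$, with closures in $D(c,\lambda/4)\setminus\{y=0\}$, such that $B$ meets each $D(x_i,\rho_i)$ and $\sum\rho_i\ge\lambda/40$.

*Proof.* The floor is a subarc of $B$. So if we follow $B$ from $(\lambda/2,h)$ towards the floor, we first meet the floor at one of its endpoints. Both endpoints lie outside $\overline D(c,\lambda/4)$.

Stop on first reaching the circle $|x-c|=\lambda/4$. The subarc traversed has positive distance from the line $y=0$. It meets every circle about $c$ with radius in $[\lambda/8,\lambda/4]$.

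Put $\rho_i=\rho=\lambda/(40n)$, and take points of this subarc at distances $\lambda/8+(5i-\frac52)\rho$ from $c$, for $1\le i\le n$. For large $n$, sufficiently close rational points $x_i$ work. ∎

### 3.3. The construction

Enumerate all pairs $(P_e,N_e)$ of c.e. sets of rational open discs. Say that $e$ *describes* $B$ if $P_e$ consists of the discs meeting $B$ and $\bigcup N_e=\mathbb R^2\setminus B$. Every computable compact set has a description.

Each active segment is either a *reservoir* or is owned by one task. Only its owner can split it, so reservoirs are never split. The left endpoints of reservoirs are the *marked points*. Initially $\alpha_0(t)=(t,0)$, and $K_0=[0,1]\times\{0\}$ is the only reservoir.

For each marked point $z$ and all $e,k\in\mathbb N$, we run the following task.

**Task $(z,e,k)$.** Take ownership of a subsegment $W\subseteq D(z,2^{-k})\setminus\{z\}$ of the reservoir of $z$. Shorten that reservoir so that it misses $W$. Let $\ell$ be the line through $W$, put $d_0=|W|$, and regard $W$ as the task's only floor.

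In round $n=0,1,\ldots$, split all the task's current floors, using $\lambda\le d_n$ and keeping the total length of its floors greater than $|W|/2$. Then search for either of the following.

- **(S)** A nondegenerate closed rational subsegment of a new floor or tip that is covered by finitely many discs of $N_e$.
- **(L)** A rational $d_{n+1}\in(0,d_n)$ and finitely many disjoint rational discs
$$D(x_i,2\rho_i)\subseteq\{x:d_{n+1}<\operatorname{dist}(x,\ell)<d_n\}$$
with $D(x_i,\rho_i)\in P_e$ and $\sum\rho_i\ge|W|/80$.

If (S) is found first, the task *succeeds*. It discards its active segments, makes the subsegment a new reservoir, and stops. If (L) is found first, it starts round $n+1$.

Dovetail the tasks, running one step of one task at each stage. Put
$$m_j=\min\{|\alpha_j(t)-\alpha_j(t')|:|t-t'|\ge2^{-j}\}>0.$$
Make any splitting at stage $s$ so fine that it adds length less than $2^{-s-1}$ to $K_s$ and
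$$\|\alpha_{s+1}-\alpha_s\|_\infty\le2^{-s-3}\min(1,m_0,\ldots,m_s).$$

Finish the stage by attaching finitely many short perpendicular segments at interior points of the segments of $K_s$. Give them total length less than $2^{-s-1}$, and make their feet $2^{-s}$-dense in $K_s$. The resulting set is $K_{s+1}$.

### 3.4. Verification

The paths $\alpha_s$ converge effectively to a path $\alpha$ with $\|\alpha-\alpha_j\|_\infty\le m_j/4$ for all $j$. So $\alpha$ is injective, and its range $\Gamma$ is a computable arc.

Let $K=\overline{\bigcup_sK_s}$. We obtain $K_{s+1}$ from $K_s$ by attaching polygonal arcs of total length less than $2^{-s}$. Given a polygonal path onto $K_s$, insert out-and-back excursions along these arcs during very short parameter intervals. This gives a path onto $K_{s+1}$ within $2^{1-s}$ of the old one. The limit is a computable path onto $K$.

By (F1), $\mathcal H^1(K)=\lim\mathcal H^1(K_s)$. The convergence is effective, so $K$ has computable finite length.

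**Part (a).** Every nonempty relatively open subset of $K$ contains a triod. So every arc meets $K$ in a set that is nowhere dense in $K$. Apply Lemma 4 with $F=K$.

**Part (b).** Let $F$ be the closure of the set of marked points. A marked point remains in a reservoir forever, so $F\subseteq\Gamma\cap K$. The marked points form a c.e. set of rational points, so the discs meeting $F$ are c.e.

Suppose $e$ describes an arc $B$ of finite length. We claim that every task $(z,e,k)$ succeeds.

First, every round ends. If $B$ omits a point of a new floor or tip, then (S) is available. Otherwise Lemma 5 applies to every part. The discs $D(c,\lambda/4)$ of different parts are disjoint, and the parts have total length greater than $|W|/2$. So (L) is available.

Second, there are only finitely many rounds. Otherwise, consider the discs $D(x_i,2\rho_i)$ found in all rounds. They are pairwise disjoint, because different rounds use disjoint strips. The connected set $B$ meets each $D(x_i,\rho_i)$ and is contained in no $D(x_i,2\rho_i)$. It therefore has length at least $\rho_i$ in the latter disc. Each round contributes at least $|W|/80$ to $\mathcal H^1(B)$, a contradiction. This proves the claim.

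Success gives a marked point outside $B$ within $2^{1-k}$ of $z$. Hence $B\cap F$ is nowhere dense in $F$. Taking $B$ to be a rational segment through $z$ also shows that $F$ is perfect. Lemma 4 now gives $q$. ∎

## 4. Nested tours of a computable continuum

Theorems 2 and 3 rest on one construction. Since $\mathcal H^1(K)$ need not be computable, we can never know how much length is still to appear. We therefore use an invariant that can be verified in finite time and always permits a further refinement.

### 4.1. Most grid cells are crossed once

Let $Z$ be a nondegenerate continuum of finite length. Call a square grid *admissible* if its lines meet $Z$ in finitely many points, none a grid vertex.

Such a grid defines a connected multigraph. Its vertices are the closed cells meeting $Z$. Each point of $Z$ on a grid line is an edge joining the two cells that contain it. A cell $R$ is *good* if it has degree two and $Z\cap R$ is connected. The other vertices are *bad*.

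**Lemma 6.** There is a sequence of admissible grids, with mesh $r\to0$, for which the degrees of the bad cells have sum $o(1/r)$. Their lines can be chosen to avoid any given finite set.

*Proof.* Fix $\varepsilon>0$. By (F1) and (F2), after subdividing and trimming, there are disjoint arcs $A_1,\ldots,A_k\subseteq Z$ whose endpoint differences $\Delta_i$ satisfy
$$\sum\|\Delta_i\|_1>\mu(Z)-\varepsilon.$$

Translate a grid of small mesh $r$ uniformly at random. Almost surely it is admissible, and its lines avoid the given finite set and the endpoints of the $A_i$. The expected number of edges is $\mu(Z)/r$. Fix such a grid with at most that many edges.

For small $r$, no cell meets two of the $A_i$. Follow the cells whose interiors $A_i$ visits, and erase loops. This gives $k$ vertex-disjoint simple paths in the multigraph, the $i$-th having at least $\|\Delta_i\|_1/r-2$ edges. At most $M=\varepsilon/r+2k$ edges are left over.

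Let $R$ be an inner vertex of the $i$-th path that meets no leftover edge. It has degree two. The arc $A_i$ enters its interior and has no endpoint in $R$, so it joins the two points of $Z\cap\partial R$ within $R$. By (F3), $R$ is good.

Thus there are at most $2k+2M$ bad cells. Their degrees have sum at most $2M+2(2k+2M)=6\varepsilon/r+16k$. Choose $r<\varepsilon/k$ and let $\varepsilon\to0$. ∎

### 4.2. The invariant

Fix a computable continuum $K$ of finite length. Theorems 2 and 3 are trivial for a single point, so assume $K$ is nondegenerate. A *rational line* is a line $x=u$ or $y=u$ with $u\in\mathbb Q$. After a computable translation we may assume:

**(N)** $K$ contains no rational point, and it meets every rational line in a set of length zero.

Indeed, consider the conditions that $K+\theta$ miss a given rational point, or meet a given rational line in length less than $1/k$. They are uniformly c.e. open in $\theta$. They are dense because $K$ has finite length. The effective Baire theorem gives a computable $\theta$ satisfying all of them.

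Fix a dense c.e. set $\Theta\subseteq\mathbb Q$. A *box* is a triple $(Q,a,b)$, where $Q$ is a nondegenerate closed axis-parallel rectangle with side coordinates in $\Theta$, and $a\ne b$ are rational points of $\partial Q$.

A set is *$\rho$-connected* if any two of its points are joined by a finite sequence in the set with steps shorter than $\rho$.

For rational $\eta>0$, call a box *$\eta$-linked* if there are a rational $\rho>0$ and a union $G\subseteq\partial Q$ of $m$ nondegenerate closed rational segments such that:

- $a,b\in G$, and $K\cap\partial Q$ lies in the interior of $G$ relative to $\partial Q$;
- $X=(K\cap Q)\cup G$ is $\rho$-connected;
- $\mathcal H^1(G)+m\rho<\eta$.

**Lemma 7.**

1. Being $\eta$-linked is a c.e. property.
2. If $(Q,a,b)$ is $\eta$-linked, there is a finite union of segments $S\subseteq Q$ containing $a$, $b$ and $K\cap\partial Q$, such that $\mathcal H^1(S)<\eta$, $\mathcal H^1(S\cap K)=0$, and $(K\cap Q)\cup S$ is connected.
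3. Let $Q$ be any nondegenerate axis-parallel rectangle and let $a,b\in\partial Q$. Let $G$ be either $\{a,b\}$ or $\partial Q$. Suppose $K\cap\partial Q\subseteq G$, the set $(K\cap Q)\cup G$ is connected, and $\mathcal H^1(G)<\eta$. Then every box sufficiently close to $(Q,a,b)$ is $\eta$-linked.

*Proof.* (1) The first condition is c.e., since it asks $K$ to miss the closure of $\partial Q\setminus G$. When it holds, $X=(K\cap\operatorname{int}Q)\cup G$. The two descriptions of $X$ show that it is a computable compact set, uniformly. The infimum of the $\rho$ for which $X$ is $\rho$-connected is 2-Lipschitz in the Hausdorff metric, so it is computable.

(2) By (F3), $X$ has at most $m+1$ components. Repeatedly add a shortest segment between distinct components. At most $m$ segments are needed. Each is shorter than $\rho$ and meets $X$ at most in its endpoints. Let $S$ be their union with $G$, and use (N).

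(3) Enlarge $G$ slightly to a union of $m$ nondegenerate segments that contains the old $G$ in its relative interior. Keep $X$ connected and $\mathcal H^1(G)<\eta$, and let the endpoints divide the sides of $Q$ in rational ratios. Choose $\rho$ with $\mathcal H^1(G)+m\rho<\eta$.

Transport $G$ affinely to a nearby box. The first and third conditions persist. Because $X=(K\cap\operatorname{int}Q)\cup G$, the corresponding set $X'$ tends to $X$ in the Hausdorff metric. So $X'$ is $\rho$-connected for all sufficiently close boxes. ∎

### 4.3. Refinement

A *refinement* of a box $(Q,a,b)$ has two parts. The first is a subdivision of $Q$ by finitely many horizontal and vertical lines with coordinates in $\Theta$. The second is a possibly empty list of boxes $(Q_j,a_j,b_j)$, $1\le j\le m$, whose rectangles are distinct cells of the subdivision.

Put $b_0=a$ and $a_{m+1}=b$. The pairs $(b_j,a_{j+1})$, $0\le j\le m$, are the *jumps*. Let $J$ be the sum of their Euclidean distances. Let $J^*$ be the sum of their distances along the *skeleton*, the union of all cell boundaries.

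**Lemma 8.** If $(Q,a,b)$ is $\eta$-linked and $\varepsilon>0$, there is a refinement such that:

1. the unlisted cells miss $K$, and $\operatorname{diam}Q_j<\varepsilon$ and $\operatorname{dist}(Q_j,K)<\varepsilon$ for all $j$;
2. the $j$-th box is $\eta_j$-linked, where $\sum\eta_j<\varepsilon$;
3. $\sum|a_j-b_j|<\mathcal H^1(K\cap Q)+\varepsilon$;
4. $J+|a-b|<\sum|a_j-b_j|+20\eta$;
5. $J^*<2J+20\eta$.

*Proof.* Take $S$ from Lemma 7(2). Apply Lemma 6 to $Z=(K\cap Q)\cup S$, with grid lines avoiding $a$, $b$ and the corners of $Q$. Call a cell *regular* if it is good and misses $S$. Call the other cells meeting $Z$ *exceptional*.

**Counting.** A segment of length $\lambda$ in $Z$ meets at most $\sqrt2\lambda/r+3$ cells. Let $2N$ be the sum of the degrees of the exceptional cells. Then
$$2N\le2\sqrt2\,\eta/r+o(1/r),$$
so for small $r$,
$$(2N+2)r<3\eta.\tag{$*$}$$

Only $o(1/r)$ exceptional cells meet $K\cap Q$. For bad cells this follows from Lemma 6. For cells meeting $S$, cover the compact null set $S\cap K$ by finitely many relatively open subsegments of the segments of $S$, with arbitrarily small total length. The rest of $S$ has positive distance from $K$. So for small $r$, a cell meeting both $S$ and $K$ meets one of these subsegments, and the bound above applies.

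**The list.** We list the rectangles $R\cap Q$ that meet $K$. If $R$ is regular, its entry and exit points $a_j,b_j$ are the two points of $Z\cap\partial R$. If $R$ is exceptional, choose any two distinct points of $\partial(R\cap Q)$.

To order the list, suppress the regular vertices of the multigraph. We get a connected multigraph on the exceptional cells, which include the cells of $a$ and $b$. It has $N$ edges, each representing a possibly empty chain of regular cells.

Choose a simple path in it from the cell of $a$ to the cell of $b$, and double every other edge. There is now an Euler trail between these two cells, with at most $2N$ edges. List each chain at its first traversal, oriented accordingly. List each required exceptional cell at its first visit.

**Estimates.** Let $w$ be the sum of $|a_j-b_j|$ over all regular cells, and $w_0$ the sum over those on the chosen simple path. Following that path gives
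$$|a-b|\le w_0+\sqrt2\,r(N+1).$$
Follow the Euler trail, using at most three segments at each visit to an exceptional cell. The triangle inequality gives
$$J+\sum|a_j-b_j|\le2w-w_0+3\sqrt2\,r(2N+1).$$
Add these inequalities. Since $w\le\sum|a_j-b_j|$ and $12\sqrt2<20$, $(*)$ gives (4).

Jumps within a chain have length zero. There are at most $2N+2$ other jumps, since there are $N$ chains and at most $N+1$ exceptional cells. The skeleton distance between $x$ and $y$ is at most $\|x-y\|_1+2r$. So $(*)$ gives (5).

For a regular cell, $K\cap R\cap Q=Z\cap R$ is connected, so its length is at least $|a_j-b_j|$. The listed exceptional cells contribute $o(1)$ to $\sum|a_j-b_j|$. This gives (3). Condition (1) holds for small $r$.

Lemma 7(3) applies to each listed rectangle. Take $G=\{a_j,b_j\}$ in the regular case. In the exceptional case take the whole boundary, using (F3). The lengths of these sets $G$ have sum $o(1)$.

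Finally, fix a small $r$. Move the subdividing lines slightly so that their coordinates lie in $\Theta$, and move the $a_j,b_j$ to nearby rational boundary points. Lemma 7(3) gives (2). The other conditions are open, so they persist. ∎

### 4.4. The tree of boxes

Fix rationals $L>\mathcal H^1(K)$ and $\delta>0$. Choose a $\delta$-linked root box containing $K$ in its interior. For this, put one side close to $K$ and let $G$ be a short segment of that side near $K$.

We compute a finitely branching ordered tree of boxes $(Q_v,a_v,b_v)$, where the box at $v$ is $\eta_v$-linked. Write $|v|$ for the level of $v$, and put
$$C_s=\sum_{|v|=s}|a_v-b_v|.$$
Given level $s$, search for refinements of all its boxes that satisfy (1) with $\varepsilon=2^{-s-1}$, satisfy (4) and (5), and give
$$\sum_{|v|=s+1}\eta_v<2^{-s-1}\delta,\qquad C_{s+1}<L.$$
All these conditions are c.e. The search succeeds by Lemma 8, because (N) gives $\sum_{|v|=s}\mathcal H^1(K\cap Q_v)=\mathcal H^1(K)$.

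The rectangles at each level have disjoint interiors. Every infinite branch shrinks to a point of $K$, and every point of $K$ arises in this way.

Let $J_v,J_v^*$ be the jump sums of the refinement at $v$. Summing (4) over the levels below $s$ telescopes. Since $\sum_v\eta_v<2\delta$, we obtain $\sum_{|v|<s}J_v\le C_s+40\delta$. With (5), this gives
$$\sum_vJ_v\le L+40\delta,\qquad\sum_vJ_v^*<\infty.\tag{$**$}$$

Both remaining proofs use the following parametrization. Give the root the interval $[0,1]$. If $v$ has $m$ children, divide its interval $I_v$ into $2m+1$ equal closed intervals. The even-numbered ones go to the children. The odd-numbered ones are *connector intervals*. Every parameter outside all connector intervals determines an infinite branch, and distinct such parameters determine distinct branches.

## 5. Proof of Theorem 2

The main step is an effective Denjoy–Riesz theorem with control of length.

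**Proposition 9.** If $U\subseteq\mathbb R$ is a dense c.e. open set, then
$$P=\{(x,y)\in K:x\notin U,\ y\notin U\}$$
lies on a computable arc of finite length.

*Proof.* When translating by $(\theta_1,\theta_2)$ to obtain (N), replace $U$ by $(U+\theta_1)\cap(U+\theta_2)$. Build the tree with $\Theta=U\cap\mathbb Q$.

**Shrinking the children.** The side coordinates of each rectangle $Q_u$ have neighbourhoods contained in $U$. On each coordinate interval, take an increasing piecewise linear map that has slope $1/2$ on two short end intervals contained in $U$ and is the identity between them.

The product $\psi_u$ of these maps is injective and 1-Lipschitz, and it fixes $P\cap Q_u$. It maps $Q_u$ onto a rectangle $H_u\subseteq\operatorname{int}Q_u$. It can be chosen arbitrarily close to the identity. Call $\psi_u(a_u)$ and $\psi_u(b_u)$ the *terminals* of $H_u$.

**Disjoint connectors.** Fix a node $v$. The rectangles $H_u$ of its children are pairwise disjoint and miss the skeleton of its refinement. Route each jump along the skeleton, and extend the route by short segments to the relevant terminals.

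Perturb the routes slightly so that, apart from their endpoints, they lie in $\operatorname{int}Q_v\setminus\bigcup_uH_u$ and have only finitely many intersections, all transverse double crossings. Together with one passage through each $H_u$, they form a path from $a_v$ to $b_v$.

At a crossing, reverse the part of this path between the two visits and cut off the two resulting corners. This removes the crossing without increasing length. Repeating this, we obtain disjoint simple rational polygonal arcs, the *connectors*. They join $a_v$ to $b_v$ through all the $H_u$, in some order and with some orientations.

If the $\psi_u$ are close enough to the identity, the connectors can be given total length less than $J_v^*+\eta_v$. Suitable maps and connectors can therefore be found by search.

**Assembly.** Let $\Psi_{\rm root}$ be the identity, and put $\Psi_u=\Psi_v\circ\psi_u$ for each child $u$ of $v$. Each $\Psi_v$ is injective and 1-Lipschitz, and it fixes $P\cap Q_v$. Put $R_v=\Psi_v(Q_v)$. The rectangles $R_u$ of the children of $v$ are disjoint and lie in $\operatorname{int}R_v$.

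Map the connector intervals of $v$ injectively onto the $\Psi_v$-images of its connectors. Use the order just obtained, reversed if $v$ itself is traversed backwards. Let $\beta_s$ do this for $|v|<s$, and map $I_v$ to the segment between $\Psi_v(a_v)$ and $\Psi_v(b_v)$ for $|v|=s$.

All later paths map $I_v$ into $R_v$. So the $\beta_s$ converge effectively to a computable path $\beta$. By $(**)$, its length is at most
$$L+\sum_v(J_v^*+\eta_v)<\infty.$$

A point of $P$ lies in every $Q_v$ along some branch, and hence in every $R_v$ along that branch. So $\beta$ covers $P$.

The images of different connectors meet only at endpoints shared by adjacent parameter intervals. The limit point of a branch lies in the interior of every $R_v$ on that branch, so it lies on no connector. Distinct branches give distinct points. Thus $\beta$ is injective. ∎

*Proof of Theorem 2.* Let $z=(x,y)\in K$.

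Suppose $z$ has hyperimmune-free degree. Computably list the rationals other than $x$ and $y$ as $r_0,r_1,\ldots$. The point $z$ computes a function $h$ with $|x-r_n|,|y-r_n|>2^{-h(n)}$ for all $n$. Take a computable $g\ge h$. Then
$$U=\bigcup_n\bigl(r_n-2^{-g(n)},\,r_n+2^{-g(n)}\bigr)$$
is dense and c.e. open, and it contains neither $x$ nor $y$. Proposition 9 gives $z\in\mathbf{RA}$.

For the dimension statement, list the rational open intervals as $T_1,T_2,\ldots$. For $j,k\ge1$, search for a nondegenerate closed rational interval $T_{jk}\subseteq T_j$ and a finite family of rational open discs that covers
$$K\cap\bigl((T_{jk}\times\mathbb R)\cup(\mathbb R\times T_{jk})\bigr)$$
and satisfies $\sum\operatorname{diam}^{1/k}<2^{-j-k}$. By (F2), for almost every $u$ the lines $x=u$ and $y=u$ meet $K$ in finite sets. By compactness, the search therefore succeeds.

Each $U_k=\bigcup_j\operatorname{int}T_{jk}$ is dense and c.e. open. If $z\notin\mathbf{RA}$, Proposition 9 shows that $z$ has a coordinate in $U_k$ for every $k$. So for every $k$, the discs found for all $j$ cover $K\setminus\mathbf{RA}$. They satisfy $\sum\operatorname{diam}^s\le2^{-k}$ whenever $s\ge1/k$.

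Thus $K\setminus\mathbf{RA}$ has Hausdorff dimension zero, and all its points have effective Hausdorff dimension zero. ∎

The Corollary follows from this proof and Theorem 1, since there are only countably many computable curves.

## 6. Proof of Theorem 3

Build the tree with $\Theta=\mathbb Q$. Regard all the points $a_v,b_v$ as separate variables, called *vertices*. Let each range over a small rational disc about its original position. Choose the radii computably, with sum less than $\delta$, and less than $2^{-s}$ at level $s$.

Take the connectors to be the straight segments along the jumps. Let $\gamma_s$ traverse them affinely for $|v|<s$, and map $I_v$ affinely onto $[a_v,b_v]$ for $|v|=s$.

For $|v|=s$, all later paths map $I_v$ into the $2^{-s}$-neighbourhood of $Q_v$. So for any computable choice of vertices, the $\gamma_s$ converge to a computable path $\gamma$. It sends the parameter of each infinite branch to the limit point of that branch, so it covers $K$. By $(**)$, its length is at most $2L+42\delta$. Choose $L$ and $\delta$ to make this less than $2\mathcal H^1(K)+\varepsilon$.

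We choose the vertices so that:

1. no vertex lies in $K$, and no three vertices are collinear;
2. no three connectors have a common point;
3. no two connectors have a common point in $K$;
4. no connector meets $K\cap\ell$ for any rational line $\ell$;
5. each connector meets $K$ in length less than $1/k$, for every $k$.

Each instance is a c.e. open condition on finitely many vertices, uniformly. For (5), this holds because the length of the intersection of $K$ with a segment is upper semicomputable from the endpoints.

Each instance is also dense. For (1) and (2), use general position, noting that $K$ is nowhere dense and each vertex belongs to at most two connectors. For (3), first arrange (1), and then translate both connectors slightly to move their intersection off $K$. For (4) and (5), fix one endpoint outside $K$. Almost every ray from it misses the null set $K\cap\ell$, and all but countably many rays meet $K$ in length zero.

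The effective Baire theorem now gives a computable choice satisfying (1)–(5).

A point outside $K$ is visited only by connectors. By (2), it is visited at most twice.

Let $z\in K$. By (3), at most one connector visits $z$. At most two branches converge to $z$. Otherwise $z$ would lie in three rational rectangles with disjoint interiors, so it would be a corner of one of them, contrary to (N). If two branches converge to $z$, then $z$ lies on a rational line, and by (4) no connector visits it. In every case $z$ has at most two preimages.

Finally, every point visited twice lies in the intersection of $K$ with a rational line, of $K$ with a connector, or of two connectors. There are countably many such intersections. They have length zero by (N), (5) and (1), respectively. ∎
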